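\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\UFP}{\textsc{UFP}}
\newcommand{\twUFP}{\textsc{twUFP}}
\newcommand{\spanUFP}{\textsc{spanUFP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\APX}{\mathsf{APX}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\poly}{poly}

\title{Simpler Proofs for\\ Unsplittable Flow on a Path with Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Unsplittable Flow on a Path with Time Windows (\twUFP), tasks compete for a
resource whose capacity varies over time, and each selected task must run
without interruption inside its own time window. Armbruster, Grandoni,
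Husi\'c, Tinguely, and Wiese [IPCO 2025] showed that the problem is
$\APX$-hard, even with unit weights and identical windows. Under resource
augmentation they gave a quasi-polynomial-time $(2+\eps)$-approximation, and a
$(1+\eps)$-approximation for identical windows.

We give short proofs of all these results. The hardness comes from a direct
reduction from Vertex Cover, in which each task has at most two possible
positions. The algorithm is a longest-path computation that sweeps over the
edges once. As by-products, the inapproximability threshold rises from
$2755/2754$ to $396/395$, and the exponent of the running time drops by a
factor of $\log^4 m$, where $m$ is the number of edges.
\end{abstract}

\section{Introduction}

An instance of Unsplittable Flow on a Path (\UFP) consists of a path $G=(V,E)$
with $m$ edges, capacities $u(e)\in\mathbb N$, and a set $T$ of $n$ tasks.
Task $i$ has a \emph{weight} $w(i)\in\mathbb N$, a \emph{demand}
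$d(i)\in\mathbb N$, and a subpath $P(i)\subseteq E$. One seeks a set
$S\subseteq T$ of maximum total weight $w(S)$ such that
\begin{equation}\label{eq:capacity}
  \sum_{i\in S:\,e\in P(i)}d(i)\le u(e)\qquad\text{for every }e\in E.
\end{equation}
If the edges are read as time slots, the tasks are jobs with fixed execution
times that share one resource. \UFP{} admits a PTAS~\cite{GMW22}.

The variant with time windows (\twUFP) leaves the execution times open. Task
$i$ now comes with a \emph{length} $p(i)\ge1$ and a \emph{time window}
$\tw(i)$, which is a subpath with at least $p(i)$ edges. A solution consists
of a set $S$ and, for each $i\in S$, a subpath $P(i)\subseteq\tw(i)$ with
exactly $p(i)$ edges. It is feasible if \eqref{eq:capacity} holds. The case in
which every window equals $E$ is called \spanUFP.

Armbruster, Grandoni, Husi\'c, Tinguely, and Wiese~\cite{AGHTW25} proved two
main results on these problems, a hardness theorem and an approximation
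algorithm. To our knowledge, theirs are the only proofs so far. In this paper
we give simpler proofs of both.

\subsection{Our Results and Techniques}

We start with the hardness theorem. It appears in~\cite{AGHTW25} with the
ratio $\frac{2755}{2754}$ and with polynomially bounded demands and path
length, so the following statement implies it.

\begin{theorem}\label{thm:hard}
\spanUFP, and hence \twUFP, is $\APX$-hard. Unless $\mathsf{P=NP}$, it has no
polynomial-time $\rho$-approximation for any constant $\rho<\frac{396}{395}$.
Both claims hold for instances with unit weights, demands and capacities at
most $n$, and at most $4n^2$ edges.
\end{theorem}

The proof in~\cite{AGHTW25} encodes 3-Dimensional Matching by sums of
integers, following Woeginger~\cite{W97}, and then analyzes how seven or eight
tasks can be packed into one bin. We need neither the encoding nor the packing
analysis. Our tasks get strictly shorter as their demands grow, so a stretch
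of the capacity profile with the exact shape of one task is too low or too
short for every other task. This lets us prescribe the possible positions of
each task. Given a graph, we build a long low block for each node, and put on
it a short high tower for each incident link (see Figure~\ref{fig:blocks}). A
block can host its node or its links, but not both. The tasks that are left
out therefore yield a vertex cover.

\begin{figure}[t]
\centering
\begin{tikzpicture}
  \fill[black!20] (0.4,0) rectangle (1.6,1.2);
  \fill[black!20] (2.2,0) rectangle (3.1,1.6);
  \fill[black!20] (3.8,0) rectangle (4.3,2.1);
  \fill[black!20] (6,0) rectangle (11.2,0.75);
  \draw (-0.4,0)--(11.6,0);
  \draw[thick,red] (-0.4,0)--(0,0)--(0,0.5)--(0.4,0.5)--(0.4,1.2)--(1.6,1.2)
    --(1.6,0.5)--(2.2,0.5)--(2.2,1.6)--(3.1,1.6)--(3.1,0.5)--(3.8,0.5)
    --(3.8,2.1)--(4.3,2.1)--(4.3,0.5)--(5.6,0.5)--(5.6,0)--(6,0)--(6,0.75)
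    --(6.4,0.75)--(6.4,1.6)--(7.3,1.6)--(7.3,0.75)--(7.9,0.75)--(7.9,1.85)
    --(8.6,1.85)--(8.6,0.75)--(9.4,0.75)--(9.4,2.35)--(9.7,2.35)--(9.7,0.75)
    --(11.2,0.75)--(11.2,0)--(11.6,0);
  \node[above] at (2.65,1.6) {$h$};
  \node[above] at (6.85,1.6) {$h$};
  \node[below] at (2.8,0) {$B_v$};
  \node[below] at (8.6,0) {$B_{v'}$};
\end{tikzpicture}
\caption{The blocks of two nodes $v,v'$ joined by a link $h$, with capacities
in red and tasks in gray. Node $v$ is in the cover and gives its block to its
links. Node $v'$ occupies its own block.}
\label{fig:blocks}
\end{figure}

The algorithmic results use \emph{$(1+\delta)$-resource augmentation}: the
output may load each edge $e$ up to $(1+\delta)u(e)$, and it is compared with
the optimum for the original capacities. Let $U:=\max_e u(e)$. We assume
$m,n,U\ge2$, and running times count arithmetic operations.

\begin{theorem}\label{thm:apx}
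For every $\eps\in(0,1]$, a $(2+\eps)$-approximation for \twUFP{} under
$(1+O(\eps))$-resource augmentation can be computed in time
$(mn)^{O(\log^2n\,\log m/\eps^4)}\cdot\log U$.
\end{theorem}

\begin{theorem}\label{thm:qptas}
For \spanUFP, the same augmentation and running time suffice for a
$(1+\eps)$-approximation.
\end{theorem}

The bound in~\cite{AGHTW25} has $\log^5m$ in place of $\log m$. That algorithm
recurses on the two halves of the path. It coordinates them through guessed
boxes and artificial tasks, restores the real tasks by matchings, and loses
some profit at every level.

We replace the recursion by one sweep from left to right. The sweep remembers
the selected tasks that are waiting to start and those that are running. It
may describe them pessimistically, and it keeps only those states in which few
distinct descriptions occur. All rounding of lengths moves into the analysis,
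where it is done in just two passes. The key observation is that a task which
waits for $x$ slots, and could wait for $x$ more, may start anywhere in a
dyadic interval of length about $x$. At any moment, only three such intervals
of each length are relevant. After reversing time if necessary, tasks of this
kind carry half of the optimal weight.

Several ingredients are taken from earlier work. From~\cite{AGHTW25} we keep
the preprocessing, the sacrifice of half the weight by left--right symmetry,
the use of linear grouping~\cite{FL81} on the lengths of interchangeable
tasks, and the padding used for Theorem~\ref{thm:qptas}. Rounding the profile
of tasks that share an edge goes back to the QPTASs for
\UFP~\cite{BCES06,BGKMW15}. Sweeps that remember the running tasks are
standard (see, e.g.,~\cite{CCGK07}). In the reduction, separators of capacity
zero and a trade-off between length and demand also occur in~\cite{AGHTW25}.
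The conflict graph of our task positions is the input graph with every link
subdivided twice, a device of Poljak~\cite{P74}. The only result that we use
without proof is the hardness of Vertex Cover (Theorem~\ref{thm:vc}).

\subsection{Related work}

Without augmentation, \twUFP{} has a polynomial-time
$O(\log n/\log\log n)$-approximation, and an $O(1)$-approximation for unit
weights~\cite{GIU15}. Spieksma~\cite{S99} proved $\APX$-hardness for interval
scheduling when every job has an explicit list of at most two intervals. Our
reduction shows that certain lists of this kind can be enforced by capacities
alone.

With unit demands and uniform capacities, \twUFP{} becomes throughput
maximization. For unit weights, its approximation ratio was recently lowered
to $4/3+\eps$~\cite{AGTW26}, $17/13+\eps$~\cite{TX26}, and
$12/11+\eps$~\cite{CKKMOS26}. Im, Li, Moseley, and Torng~\cite{ILMT15} gave a
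quasi-polynomial-time dynamic program for throughput maximization that
augments speed instead of capacity.

\section{A $(2+\eps)$-approximation for \twUFP}\label{sec:algorithm}

We may assume that $1/\eps\ge4$ is an integer. We may also assume that
$1/\eps\le n$, since otherwise we can try all of the at most
$(m+1)^n\le(m+1)^{1/\eps}$ solutions. The \emph{type} of task $i$ is the pair
$(w(i),d(i))$. Resource augmentation serves only to reduce the number of
types. This step is routine and is proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:pre}
There is an integer $C=O(\log^2n/\eps^3)$ with the following property. Suppose
that \twUFP{} has an $\alpha$-approximation running in time $\mathcal T$ on
instances with $m$ edges, at most $n$ tasks, positive rational weights and
demands, and at most $C$ types. Then \twUFP{} has a
$(1+O(\eps))\alpha$-approximation under $(1+\eps)^2$-resource augmentation
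running in time $n^2\mathcal T+\poly(mn)\log U$. The same holds for \spanUFP.
\end{lemma}

From now on we consider such an instance with at most $C$ types. Number the
edges $0,\dots,m-1$; all intervals below are sets of integers. If task $i$
starts at $s$, its path is $[s,s+p(i))$. The starts allowed by its window form
an interval $[a(i),b(i)]$. We number the tasks $1,\dots,n$ so that
$a(1)\le\dots\le a(n)$.

\subsection{The sweep}

A \emph{ticket} $(d,q,\ell)$ describes a task of demand $d$ that needs at most
$q$ edges and is to start at time $\ell$ or earlier. A \emph{reservation}
$(d,f)$ holds $d$ units of capacity from now up to, but excluding, edge $f$.
Here $d$ is an input demand and $q,\ell,f\in[0,m]$. Set
\[
  L:=1+\lceil\log_2m\rceil\qquad\text{and}\qquad K:=3CL/\eps .
\]

A \emph{state} is a tuple $(t,j,W,R)$, where $t\in[0,m]$ is the current time,
$j\in[0,n]$ is the number of tasks decided so far, $W$ is a multiset of
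tickets, and $R$ is a multiset of reservations. Each of $W$ and $R$ must have
at most $n$ elements, of which \emph{at most $K$ are distinct}. From a state
with $t<m$ we allow the following moves, whenever the result is again a state.
\begin{description}
\item[Decide.] If $j<n$ and the task $i=j+1$ has $a(i)\le t$, increase $j$ by
one and reject or accept $i$. Accepting earns $w(i)$ and adds to $W$ any
ticket $(d(i),q,\ell)$ with $q\ge p(i)$ and $\ell\le b(i)$.
\item[Start.] Remove from $W$ one ticket $(d,q,\ell)$ with $\ell\ge t$, and
add to $R$ any reservation $(d,f)$ with $f\ge t+q$.
\item[Advance.] If the demands in $R$ sum to at most $u(t)$, delete all
reservations with $f=t+1$, and then increase $t$ by one.
\end{description}
The algorithm computes a sequence of moves from $(0,0,\emptyset,\emptyset)$ to
$(m,n,\emptyset,\emptyset)$ with maximum earnings. Some such sequence exists,
as all tasks can be rejected.

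The sequence gives a feasible solution whose weight equals its earnings. To
see this, label each ticket with the task that created it, breaking ties
between equal tickets arbitrarily when one is removed. Since $W$ ends up
empty, the ticket of each accepted task $i$ is used by a Start move, at some
time $s$ with $a(i)\le s\le\ell\le b(i)$. We start $i$ at $s$. Its reservation
is counted in the Advance moves at times $s,\dots,f-1$, and $f\ge s+p(i)$.
Hence \eqref{eq:capacity} holds.

\subsection{Running time}

\begin{lemma}\label{lem:time}
The sweep runs in time $(mn)^{O(K)}=(mn)^{O(\log^2n\,\log m/\eps^4)}$.
\end{lemma}

\begin{proof}
There are at most $n(m+1)^2$ tickets and $n(m+1)$ reservations. Each of $W$
and $R$ is given by at most $K$ of them and their multiplicities, so there are
$(mn)^{O(K)}$ states. Every move increases $t+2j-|W|$. We are thus computing a
longest path in an acyclic digraph of size $(mn)^{O(K)}$.
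\end{proof}

\subsection{Approximation guarantee}

Call a task $i$ that starts at $s$ \emph{early} if $s-a(i)\le b(i)-s$.

\begin{lemma}\label{lem:early}
If $S^*$ is a feasible solution in which every task is early, then the sweep
earns at least $(1-\eps)^2w(S^*)$.
\end{lemma}

The proof uses linear grouping~\cite{FL81} twice, in the following form.

\begin{lemma}\label{lem:group}
Let $x_1\ge\dots\ge x_N$ be integers and let $g=\lfloor\eps N\rfloor$. There
are integers $y_{g+1},\dots,y_N$, with at most $1/\eps$ distinct values, such
that $x_k\le y_k\le x_{k-g}$ for all $k>g$.
\end{lemma}

\begin{proof}
Set $y_k:=x_{k'}$, where $k'$ is the unique multiple of $g+1$ in $[k-g,k]$.
The interval $[1,N]$ contains at most $N/(g+1)<1/\eps$ such multiples.
\end{proof}

An interval is \emph{dyadic} if it has the form $[r2^h,(r+1)2^h)$ with
integers $r,h\ge0$. All dyadic intervals used below have length at most
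$2^{L-1}$, so at most $L$ lengths occur.

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Let $s^*(i)$ be the start of $i\in S^*$. We drop some tasks, and give each
remaining task $i$ a new start $s(i)$, a ticket $(d(i),q(i),\ell(i))$, and a
reservation $(d(i),f(i))$. We say that $i$ is \emph{waiting} at the times in
$[a(i),s(i)]$ and \emph{running} at the times in $[s(i),f(i))$.

\medskip\noindent\emph{Step 1: few tickets.}
For $i\in S^*$ let $x=s^*(i)-a(i)$, and let $J(i)$ be the longest dyadic
interval that contains $s^*(i)$ and has at most $x+1$ elements. Then
$J(i)\subseteq[s^*(i)-x,\,s^*(i)+x]$ and $x<2|J(i)|$. As $i$ is early, we get
\begin{equation}\label{eq:J}
  J(i)\subseteq[a(i),b(i)]\qquad\text{and}\qquad a(i)>\min J(i)-2|J(i)|.
\end{equation}

Group the tasks by their type and their interval $J=J(i)$. List a group as
$i_1,\dots,i_N$ by nonincreasing length, and apply Lemma~\ref{lem:group} to
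these lengths. Drop $i_1,\dots,i_g$, and for $k>g$ set
\[
  s(i_k):=s^*(i_{k-g})\in J,\qquad q(i_k):=y_k,\qquad \ell(i_k):=\max J .
\]
Every remaining task has $q(i)\ge p(i)$ and, by \eqref{eq:J},
$a(i)\le s(i)\le\ell(i)\le b(i)$. Write $Q(i):=[s(i),s(i)+q(i))$. Then
$Q(i_k)$ lies inside the old path of $i_{k-g}$, which has the same demand.
Hence the intervals $Q(i)$ lie in $[0,m)$ and together respect the capacities.

Each group has at most $1/\eps$ distinct tickets. If one of its tasks is
waiting at time $t$, then $\min J-2|J|<t\le\max J$ by \eqref{eq:J}. So among
the dyadic intervals of its length, $J$ is the one that contains $t$ or one of
the next two. The tasks waiting at $t$ therefore come from at most $3CL$
groups, and they have at most $K$ distinct tickets.

\medskip\noindent\emph{Step 2: few reservations.}
Regroup the remaining tasks by their type and by the shortest dyadic interval
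$I$ that contains $Q(i)$. Within a group, all the intervals $Q(i)$ share an
edge $c$: the last edge of the left half of $I$, or the only edge of $I$ if
$|I|=1$. List the group as $i_1,\dots,i_N$ by nonincreasing $s(i)+q(i)$, and
apply Lemma~\ref{lem:group} to these numbers. Drop $i_1,\dots,i_g$, and for
$k>g$ set $f(i_k):=y_k$. Then
\[
  s(i_k)+q(i_k)\;\le\; f(i_k)\;\le\; s(i_{k-g})+q(i_{k-g})\;\le\; m .
\]

Suppose that $i_k$ is running at time $t$. If $t\le c$, then $t\in Q(i_k)$. If
$t>c$, then $t\in Q(i_{k-g})$. In either case, the number of tasks of the
group that are running at $t$ is at most the number of intervals
$Q(i_1),\dots,Q(i_N)$ that contain $t$. Demands are equal within a group, so
by Step~1 the total demand running at $t$ is at most $u(t)$.

Both cases also give $t\in I$. The tasks running at $t$ therefore come from at
most $CL$ groups, and they have at most $CL/\eps\le K$ distinct reservations.

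\medskip\noindent\emph{Step 3: the moves.}
Let $S$ be the set of surviving tasks. Each step drops at most an
$\eps$-fraction of every group, and weights are equal within a group. Thus
$w(S)\ge(1-\eps)^2w(S^*)$. For $t=0,\dots,m-1$ in turn, do the following.
Decide the tasks with $a(i)=t$, accepting those in $S$ with their tickets.
Then start the tasks of $S$ with $s(i)=t$, using their reservations. Then
advance.

The inequalities above show that the conditions of all these moves hold.
Whenever the time is $t$, the multiset $W$ contains only tickets of tasks
waiting at $t$, and $R$ contains only reservations of tasks running at $t$. So
every tuple we visit is a state. The sequence ends in
$(m,n,\emptyset,\emptyset)$ and earns $w(S)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:apx} and~\ref{thm:qptas}}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Given an instance as in Lemma~\ref{lem:pre}, run the sweep on it and on its
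mirror image, and return the better solution. For a task that starts at $s$,
the numbers $s-a(i)$ and $b(i)-s$ count the edges of its window before and
after its path. Mirroring exchanges them. So in one of the two orientations,
the early tasks of an optimal solution carry at least half of its weight. By
Lemma~\ref{lem:early} we obtain a $2/(1-\eps)^2$-approximation. Now apply
Lemmas~\ref{lem:pre} and~\ref{lem:time}, and scale $\eps$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
Given a \spanUFP{} instance as in Lemma~\ref{lem:pre}, append $m$ edges of
capacity $0$ on the right and extend all windows over them. Demands are
positive, so the feasible solutions do not change. In each of them, every task
now has at most $m$ edges of its window before its path and at least $m$ after
it, and so is early. By Lemma~\ref{lem:early}, the sweep on the padded
instance is a $1/(1-\eps)^2$-approximation. We conclude as before.
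\end{proof}

\section{Hardness of approximation of \spanUFP}\label{sec:hardness}

This section proves Theorem~\ref{thm:hard}. It is independent of
Section~\ref{sec:algorithm}.

\subsection{Preliminaries}

We reserve the word ``edge'' for the path, and speak of the \emph{nodes} and
\emph{links} of a simple graph $H$. A \emph{vertex cover} is a set of nodes
that meets every link. The Vertex Cover problem asks for one of minimum size.

\begin{theorem}[\cite{AK00,CC06}]\label{thm:vc}
Vertex Cover is $\APX$-hard on graphs of maximum degree $3$. On $3$-regular
graphs, it is $\mathsf{NP}$-hard to approximate within any constant factor
smaller than $\frac{100}{99}$.
\end{theorem}

\subsection{The reduction from Vertex Cover}

Let $H$ have $\nu$ nodes, $\mu\ge1$ links, maximum degree at most $3$, and
w.l.o.g.\ no isolated nodes. Put $n:=\nu+\mu$. Identify the nodes with the
integers $1,\dots,\nu$ and the links with $\nu+1,\dots,n$. The \spanUFP{}
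instance is as follows (see Figure~\ref{fig:blocks}).
\begin{enumerate}
\item[(A)] Every $k\in\{1,\dots,n\}$ is a task of weight $1$ and demand $k$.
Its length is $p(k):=4n-k$ if $k$ is a node, and $p(k):=n+1-k$ if $k$ is a
link. Thus $p$ is strictly decreasing.
\item[(B)] The path consists of \emph{blocks} $B_1,\dots,B_\nu$, with one edge
of capacity $0$ between consecutive blocks. Block $B_v$ has $p(v)$ edges. For
each link $h$ incident to $v$, it contains a \emph{tower} of $h$, which is a
subpath of $p(h)$ edges of capacity $h$. Any two towers have at least one edge
between them. All other edges of $B_v$ have capacity $v$.
\end{enumerate}
There is room for the towers, because $p(h)<n$ for links and $p(v)>3n$ for
nodes. Demands and capacities are at most $n$, and the path has at most $4n^2$
edges.

\begin{lemma}\label{lem:cover}
Every vertex cover $X$ of $H$ gives a feasible solution with $n-|X|$ tasks.
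Conversely, from a feasible solution $S$ one can compute in polynomial time a
vertex cover with at most $n-|S|$ nodes.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\tau$ be the minimum size of a vertex cover, and let $\opt$ be the
optimum of the \spanUFP{} instance. By Lemma~\ref{lem:cover}, we have
$\opt=n-\tau=\mu+(\nu-\tau)$, and every feasible solution $S$ gives a vertex
cover $X$ with
\[
  |X|-\tau\le\opt-|S| .
\]
A node covers at most three links, so $\mu\le3\tau$. No link joins two of the
$\nu-\tau$ nodes outside a minimum cover. Hence $\nu-\tau\le\mu$, and
$\nu-\tau\le\mu/3$ if $H$ is $3$-regular. It follows that $\opt\le6\tau$, so
we have an L-reduction~\cite{PY91}, and \spanUFP{} is $\APX$-hard by
Theorem~\ref{thm:vc}.

If $H$ is $3$-regular, then $\opt\le4\tau$. A $\rho$-approximate solution $S$
then gives
\[
  |X|\le\tau+(1-1/\rho)\,\opt\le\bigl(1+4(1-1/\rho)\bigr)\tau .
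\]
For $\rho<\frac{396}{395}$, this factor is smaller than
$1+\frac4{396}=\frac{100}{99}$, and Theorem~\ref{thm:vc} applies again.
\end{proof}

It remains to prove Lemma~\ref{lem:cover}. The \emph{home} of a node $v$ is
the block $B_v$, and the \emph{homes} of a link are its two towers.

\begin{lemma}\label{lem:home}
In a feasible solution, the path $P(k)$ of each selected task $k$ is a home
of~$k$.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $P(k)$ of minimum capacity $c$, so that $c\ge k\ge1$. By
construction, $e$ lies in a home of task $c$. This home has $p(c)$ edges, and
the edges just outside it have capacity smaller than $c$. It therefore
contains $P(k)$, which gives $p(k)\le p(c)$ and hence $k\ge c$. So $k=c$, and
$P(k)$ is the whole home.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $X$ be a vertex cover. Put each node $v\notin X$ on $B_v$. For each link,
choose an endpoint $v\in X$ and put the link on its tower in $B_v$. Each of
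these $n-|X|$ tasks fits on its own, and their paths are edge-disjoint. So the
solution is feasible.

Conversely, let $S$ be feasible. Let $X$ consist of the nodes not in $S$,
together with one endpoint of each link not in $S$. Then $|X|\le n-|S|$, and
$X$ covers the links not in $S$. Consider a link $h\in S$. By
Lemma~\ref{lem:home}, it uses the full capacity of its tower in $B_v$, for one
of its endpoints $v$. By the same lemma, task $v$ would have to use these
edges too. Hence $v\notin S$, so $v\in X$ covers $h$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:pre}}\label{app:pre}

The argument follows the preprocessing in~\cite{AGHTW25}. It leaves the path
and the windows unchanged, so it applies to both \twUFP{} and \spanUFP.

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
Tasks of demand $0$ can be set aside and added to the solution at the end.
Delete the tasks of weight $0$ and those that cannot be scheduled even alone.
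Now all demands lie between $1$ and $U$, and the optimal weight $\opt$ is at
least the largest weight $w_{\max}$.

\medskip\noindent\emph{Weights.}
Delete the tasks of weight below $\eps w_{\max}/n$, which costs at most
$\eps\,\opt$. Round the other weights down to numbers of the form
$w_{\max}(1+\eps)^{-k}$ with integer $k$. Since $1/\eps\le n$, only
$O(\log n/\eps)$ distinct weights remain.

\medskip\noindent\emph{Demands.}
Let the \emph{rank} of task $i$ be $\lfloor\log_{n/\eps}d(i)\rfloor$. For each
$r\in\{0,\dots,1/\eps-1\}$ we build one candidate solution. Remove the tasks
whose rank is congruent to $r$ modulo $1/\eps$. The nonnegative integers not
congruent to $r$ form maximal runs of fewer than $1/\eps$ consecutive numbers.
Call the set of tasks with ranks in one run a \emph{layer}.

The demands in a layer differ by a factor of at most $(n/\eps)^{1/\eps}$.
After we round them down to powers of $1+\eps$, they take $O(\log n/\eps^2)$
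values, so the layer has at most $C=O(\log^2n/\eps^3)$ types. Run the given
algorithm on each nonempty layer separately, with the full capacities $u$. The
candidate is the union of the results. We output the heaviest candidate. This
takes at most $n/\eps\le n^2$ calls and $\poly(mn)\log U$ further operations.

\medskip\noindent\emph{Profit.}
Fix an optimal solution. For some $r$, its tasks that are removed because of
their rank weigh at most $\eps\,\opt$. Its restriction to any layer is
feasible for the rounded demands. The candidate for this $r$ therefore has
weight at least $\frac{1-2\eps}{(1+\eps)\alpha}\,\opt$.

\medskip\noindent\emph{Load.}
Consider any candidate, with the original demands, and an edge $e$ that it
uses. Let $i$ be a task of highest rank on $e$. The layer of $i$ puts a load
of at most $(1+\eps)u(e)$ on $e$. In particular, $d(i)\le(1+\eps)u(e)$. A task
on $e$ from any other layer has a rank that is smaller by at least two, and
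thus a demand of at most $\eps\,d(i)/n$. There are at most $n$ such tasks, so
the total load on $e$ is at most
$(1+\eps)u(e)+\eps\,d(i)\le(1+\eps)^2u(e)$.
\end{proof}

\end{document}
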